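\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prob}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\ebar}{\overline{e}_x}

\begin{document}

\title{\bf The Brualdi--Hoffman--Tur\'an problem for odd wheels:\\ A short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Zhai and Zhang found sharp upper bounds on the spectral radius of a $W_{2k+1}$-free graph with sufficiently many edges, and determined the graphs attaining them. Their argument depends on the edge-spectral stability theorem and on a reduction to dense cores. We give a short self-contained proof that uses neither. It rests on one inequality for vertex partitions, obtained by adding eigen-equations, and on a count of common neighbors. The proof covers both $k=2$ and $k\ge3$, includes the equality cases, and shows that $Ck^8$ edges suffice for an absolute constant $C$.
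\end{abstract}

\section{Introduction}

We consider finite simple graphs, and the graphs in the statements of this section have no isolated vertices. The largest adjacency eigenvalue of $G$ is denoted by $\rho(G)$. For $S\subseteq V(G)$, let $E(S)$ be the edge set of the induced subgraph $G[S]$, and put $e(S)=|E(S)|$, $N_S(v)=N(v)\cap S$ and $d_S(v)=|N_S(v)|$.

The \emph{odd wheel} $W_{2k+1}$ is the join $K_1\vee C_{2k}$. Thus $G$ is $W_{2k+1}$-free exactly when no neighborhood in $G$ contains a $2k$-cycle. For graphs of given order, the Tur\'an problem for odd wheels was treated by Dzido and Jastrz\k{e}bski \cite{DJ} and by Yuan \cite{Yuan}, and its spectral version by Cioab\u{a}, Desai and Tait \cite{CDT}.

Following Brualdi and Hoffman \cite{BH}, one may prescribe the number $m$ of edges instead. In this setting Nosal \cite{Nosal} obtained the bound $\rho(G)^2\le m$ for triangle-free graphs, and Nikiforov \cite{Nik} extended it to larger forbidden cliques. Li, Liu and Zhang proved an asymptotic bound and a stability theorem for every non-bipartite forbidden graph \cite{LLZ1}, and exact results for color-critical graphs, which include the even wheels \cite{LLZ2}. Fans were treated by Li, Zhao and Zou \cite{LZZ}. Put
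\[
 g_k(m)=\frac{k-1+\sqrt{4m-k^2+1}}{2}
 \qquad\text{and}\qquad
 g^*(m)=\frac{1+\sqrt{4m+1}}{2}.
\]
For odd wheels, Yu, Li and Peng made the following prediction.

\begin{conj}[\cite{YLP}]
If $k\ge2$ and $m$ is large in terms of $k$, then $\rho(G)\le g_k(m)$ for all $W_{2k+1}$-free graphs $G$ of size $m$, and only $K_k\vee(\frac mk-\frac{k-1}2)K_1$ attains this bound.
\end{conj}

Fang, Zhai and Zhang \cite{FZZ} proved the conjecture for $k\ge3$, and showed that the correct bound for $k=2$ is $g^*(m)$. They pass to a dense core in the sense of \cite{FLZ}, apply the stability theorem of \cite{LLZ1}, and then estimate the Perron vector on both sides of a partition of minimum edit distance. Chen, Gao and Li extended the result for $k\ge3$ to the sizes at which $g_k(m)$ is not attained (see \cite[Theorem 1.5]{YGL}), again using dense cores. The work of Yu, Geng and Li \cite{YGL} on disjoint odd wheels uses both dense cores and stability.

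We give a direct proof of the two theorems of \cite{FZZ}. The second is stated here with a polynomial threshold in place of an unspecified $m_0(k)$.

\begin{theorem}\label{thm1}
Let $G$ be a $W_5$-free graph of sufficiently large size $m$. Then $\rho(G)\le g^*(m)$. The bound is attained precisely when $m=n^2+n$ for an even $n$ and $G$ arises from $K_{n,n}$ by adding a perfect matching inside each part.
\end{theorem}

\begin{theorem}\label{thm2}
There is an absolute constant $C$ with the following property. If $k\ge3$ and $G$ is a $W_{2k+1}$-free graph of size $m\ge Ck^8$, then $\rho(G)\le g_k(m)$. The bound is attained precisely when $m=\binom k2+kq$ for a positive integer $q$ and $G\cong K_k\vee qK_1$.
\end{theorem}

Our partition is read off from the Perron vector. One side is the neighborhood of a vertex of largest coordinate, with a few vertices of large weighted degree removed. We apply a single inequality, Lemma \ref{lem:cut}, once before and once after this removal. The second application is tight for both extremal graphs, so it yields the exact bounds as well as the structure.

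Lemma \ref{lem:cut} is closest to the residual-function method of Zhai, Li and Lou \cite{ZLL}. For the partition given by the whole neighborhood, the idea of bounding the residual from below by the Perron weight of missing edges appears in \cite[Claim 2.4]{ZLL} and in the work of Chen, Li and Tang \cite[Theorems 4.1 and 4.2]{CLT}. It is a spectral relative of F\"uredi's proof of Tur\'an stability \cite{Fur}. What we need, and prove below, is a version for an arbitrary partition with an extra nonnegative term retained. From \cite{FZZ} we take the extremal graphs, the division into a balanced and an unbalanced case, and the cycles used to exhibit a wheel. The only outside result we invoke is the Perron--Frobenius theorem.

\section{Preliminaries}

Suppose that each vertex $v$ of a graph has a weight $x_v\in[0,1]$. For disjoint vertex sets $S$ and $T$, define
\[
 x(S)=\sum_{v\in S}x_v,\qquad
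 e_x(S)=\sum_{vw\in E(S)}x_vx_w,\qquad
 \ebar(S,T)=\sum_{v\in T}x_v\,x\big(S\setminus N(v)\big).
\]
The last quantity is the total weight of the missing edges between $S$ and $T$. For a vertex set $B$ with complement $A$, define
\[
 \sigma(B)=2\sum_{vw\in E(B)}(x_v+x_w-1)-\ebar(A,B),
 \qquad
 \delta(B)=\sum_{w\in A}d_B(w)(1-x_w).
\]
Clearly $\delta(B)\ge0$. Since $x_v+x_w-1=x_vx_w-(1-x_v)(1-x_w)$, we also have
\begin{equation}\label{eq:sigma}
 \sigma(B)\le 2e_x(B)-\ebar(A,B).
\end{equation}

The \emph{Perron vector} of a connected graph will mean its positive eigenvector, scaled to have largest coordinate $1$. With these weights, the eigen-equation at $v$ reads $\rho x_v=x(N(v))$.

\begin{lemma}\label{lem:cut}
Let $G$ be a connected graph with $m$ edges, spectral radius $\rho$ and Perron vector $x$. Every partition $V(G)=A\cup B$ satisfies
\[
 2(\rho^2-m)\le\big(\rho-x(B)\big)\big(2\rho-x(A)\big)+\sigma(B)-\delta(B).
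\]
\end{lemma}

\begin{proof}
Use the eigen-equations to write $\rho\,x(A)+2\rho\,x(B)$ as a sum over the edges. An edge $vw$ inside $A$ contributes $x_v+x_w\le2$. An edge $vw$ inside $B$ contributes $2+2(x_v+x_w-1)$. An edge $vw$ with $v\in B$ and $w\in A$ contributes
\[
 x_v+2x_w=2+x_vx_w-(2-x_v)(1-x_w)\le 2+x_vx_w-(1-x_w).
\]
Over the edges of the last kind, the products $x_vx_w$ add up to $x(A)x(B)-\ebar(A,B)$. Hence
\[
 \rho\,x(A)+2\rho\,x(B)\le 2m+x(A)x(B)+\sigma(B)-\delta(B),
\]
which rearranges to the assertion.
\end{proof}

The other tool is a standard count in the manner of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{lemma}\label{lem:count}
Let $k\ge2$ and $\rho\ge1$. Let $H$ be a $C_{2k}$-free graph with weights $x_v\in[0,1]$ of total at most $\rho$, and put $t(v)=x(N_H(v))$. Then

{\rm(i)} among any $k$ vertices, some two have fewer than $2k$ common neighbors;

{\rm(ii)} $\sum_{v\in S}t(v)\le(k-1)\rho+k|S|^2$ for every $S\subseteq V(H)$;

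{\rm(iii)} $e_x(V(H))\le 2k\rho^{3/2}$.
\end{lemma}

\begin{proof}
(i) Suppose that this fails for $v_1,\dots,v_k$, and put $v_{k+1}=v_1$. We can greedily choose distinct vertices $w_1,\dots,w_k\notin\{v_1,\dots,v_k\}$ with $w_i$ adjacent to $v_i$ and $v_{i+1}$. This gives a $2k$-cycle.

(ii) Call a pair of vertices \emph{light} if it has fewer than $2k$ common neighbors, and let $\lambda(w)$ count the light pairs in $N_S(w)$. By (i), deleting one vertex from each of these pairs leaves at most $k-1$ vertices of $N_S(w)$. Thus $d_S(w)\le k-1+\lambda(w)$, and
\[
 \sum_{v\in S}t(v)=\sum_{w}x_wd_S(w)\le(k-1)\rho+\sum_w\lambda(w)\le(k-1)\rho+2k\binom{|S|}2.
\]

(iii) Let $s=\lceil\sqrt\rho\,\rceil\le2\sqrt\rho$. By (ii), the average of $t$ over any $s$ vertices is at most $(k-1)\rho/s+ks\le3k\sqrt\rho$. So fewer than $\sqrt\rho$ vertices have $t(v)>3k\sqrt\rho$. Therefore
\[
 2e_x(V(H))=\sum_vx_vt(v)\le\sqrt\rho\cdot\rho+\rho\cdot3k\sqrt\rho\le4k\rho^{3/2}.\qedhere
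\]
\end{proof}

\section{Sharpness of Theorems \ref{thm1} and \ref{thm2}}

Put $c_2=0$ and $\vartheta_2=g^*$, and for $k\ge3$ put $c_k=\binom k2$ and $\vartheta_k=g_k$. In all cases, $\vartheta_k(m)$ is the larger root of
\[
 z^2-(k-1)z+c_k=m.
\]
We check the two constructions of \cite{FZZ} for completeness.

\begin{proposition}\label{prop1}
Let $G$ be $K_{n,n}$ with a perfect matching added inside each part. Then $G$ is $W_5$-free and $\rho(G)=g^*(m)$, where $m=n^2+n$ is its size.
\end{proposition}

\begin{proof}
Each neighborhood induces $K_1\vee\frac n2K_2$, whose only cycles are triangles. By regularity $\rho(G)=n+1$, and $(n+1)^2-(n+1)=m$.
\end{proof}

\begin{proposition}\label{prop2}
Let $G=K_k\vee qK_1$ with $k\ge2$ and $q\ge1$. Then $G$ is $W_{2k+1}$-free and $\rho(G)=g_k(m)$, where $m=\binom k2+kq$ is its size.
\end{proposition}

\begin{proof}
The edges inside any neighborhood can be covered by $k-1$ vertices, whereas those of $C_{2k}$ cannot. The eigen-equations on the clique and on the independent set give $\rho(G)\big(\rho(G)-k+1\big)=kq=m-\binom k2$.
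\end{proof}

\section{A partition from the Perron vector}\label{sec4}

Let $C$ be a large absolute constant and let $k\ge2$. From now on, $G$ is a connected $W_{2k+1}$-free graph whose size $m$ and spectral radius $\rho$ satisfy
\begin{equation}\label{eq:hyp}
 \rho\ge\sqrt C\,k^4
 \qquad\text{and}\qquad
 \rho^2-m\ge(k-1)\rho-c_k.
\end{equation}
In particular $\rho^2\ge m$. We shall show that $G$ is the graph of Proposition \ref{prop1} if $k=2$, and that of Proposition \ref{prop2} if $k\ge3$.

This implies both theorems. Indeed, let $G'$ be a $W_{2k+1}$-free graph without isolated vertices, with $m'\ge Ck^8$ edges and $\rho(G')\ge\vartheta_k(m')$. Since $\vartheta_k(m')\ge\sqrt{m'}$, a component $G$ with $\rho(G)=\rho(G')$ satisfies \eqref{eq:hyp}. Once $G$ is identified, the propositions give $\vartheta_k(m)=\rho(G)\ge\vartheta_k(m')$. Hence $m=m'$ and $G'=G$.

Constants in $O(\cdot)$ are absolute, and $o(1)$ denotes a quantity that tends to $0$ as $C\to\infty$, uniformly in $k$ and $G$. By \eqref{eq:hyp}, both $k^2\sqrt\rho$ and $k^3$ are $o(\rho)$.

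Let $x$ be the Perron vector of $G$. Every neighborhood is $C_{2k}$-free and has weight at most $\rho$, so Lemma \ref{lem:count} applies to it. Fix a vertex $u^*$ with $x_{u^*}=1$, and put $U=N(u^*)$ and $t(v)=x(N_U(v))$. Note that $x(U)=\rho$. Define
\[
 L=\{v\in U: t(v)\ge\rho/30\},\qquad B=U\setminus L,\qquad A=V(G)\setminus B,
\]
and write
\[
 a=x(A),\qquad \eps=k-1-x(L),\qquad \sigma=\sigma(B),\qquad\delta=\delta(B).
\]
The sign of $\eps$ is not yet known. Since $\rho-x(B)=k-1-\eps$, Lemma \ref{lem:cut} and \eqref{eq:hyp} give
\begin{equation}\label{eq:main}
 \sigma\ge(k-1)a-2c_k+\eps(2\rho-a)+\delta.
\end{equation}
Both theorems will follow by comparing \eqref{eq:main} with an upper bound for $\sigma$. We first record some rough estimates.

\begin{lemma}\label{lem:rough}
We have
\[
 a\le(1+o(1))\rho,\qquad
 \sum_{v\in L}t(v)=\rho\,x(L)-o(\rho),\qquad
 \eps\ge-o(1).
\]
\end{lemma}

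\begin{proof}
If $L$ contained a set of $30k$ vertices, Lemma \ref{lem:count}(ii) in $G[U]$ would give $k\rho\le(k-1)\rho+900k^3$, which is false. So $|L|<30k$.

Let $U'=V(G)\setminus U$. Applied to the partition $U'\cup U$, Lemma \ref{lem:cut} gives $\sigma(U)\ge2(\rho^2-m)\ge0$. By \eqref{eq:sigma} and Lemma \ref{lem:count}(iii),
\[
 \ebar(U',U)\le2e_x(U)\le4k\rho^{3/2}.
\]
The edges between $U$ and $U'$ have total weight at most $\sum_{v\in U}x_v\cdot\rho x_v\le\rho^2$. Thus $\rho\,x(U')=x(U)x(U')\le\rho^2+4k\rho^{3/2}$, and $a=x(U')+x(L)\le(1+o(1))\rho$.

Now let $v\in L$. A pair in $N_U(v)\times N_{U'}(v)$ is either an edge inside $N(v)$ or a missing edge between $U$ and $U'$. Hence
\[
 t(v)\big(\rho x_v-t(v)\big)\le e_x(N(v))+\ebar(U',U)\le6k\rho^{3/2},
\]
and so $0\le\rho x_v-t(v)\le180k\sqrt\rho$. Summing over $L$ gives the second estimate, with error $O(k^2\sqrt\rho)$. Finally, $\sum_{v\in L}t(v)\le(k-1)\rho+o(\rho)$ by Lemma \ref{lem:count}(ii), which gives the third.
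\end{proof}

\begin{lemma}\label{lem:upper}
{\rm(i)} If $a\le\rho/3$, then $\sigma\le0$, with equality only if $B$ is independent.

{\rm(ii)} If $a>\rho/3$, then there is a set $X\subseteq B$ such that $G[X]$ has maximum degree at most $k-1$ and $\sigma\le2e_x(X)$. Moreover,
\begin{equation}\label{eq:upper}
 \sigma\le(k-1)(a+|\eps|).
\end{equation}
If equality holds in \eqref{eq:upper}, then $A$ is completely joined to $B$, the graph $G[B]$ is $(k-1)$-regular, and $x_v=1$ for all $v\in B$.
\end{lemma}

\begin{proof}
(i) Each $v\in B$ has $\rho x_v\le a+t(v)<\rho/2$. So every edge inside $B$ makes a negative contribution to $\sigma$.

(ii) Let $X=\{v\in B: x(A\setminus N(v))\le a/4\}$ and $Y=B\setminus X$. The common neighbors in $A$ of any three vertices of $X$ have weight at least $a/4\ge2k$, so there are at least $2k$ of them. By Lemma \ref{lem:count}(i) in $G[N(v)]$, no $v\in X$ has $k$ neighbors in $X$.

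The edges of $G[B]$ that meet $Y$ have total weight at most $\sum_{v\in Y}x_vt(v)\le\frac{\rho}{30}x(Y)$, whereas $\ebar(A,Y)\ge\frac a4x(Y)\ge\frac\rho{12}x(Y)$. Hence \eqref{eq:sigma} gives
\begin{equation}\label{eq:XY}
 \sigma\le2e_x(X)-\ebar(A,X)-\frac{\rho}{60}\,x(Y).
\end{equation}
In particular $\sigma\le2e_x(X)$.

Let $\beta$ be the largest weight in $X$, with $\beta=0$ if $X$ is empty. The eigen-equation at a vertex attaining $\beta$ gives $\rho\beta\le a+x(Y)+(k-1)\beta$. Since $x(X)\le x(B)=\rho-k+1+\eps$, we obtain
\begin{equation}\label{eq:X}
 2e_x(X)=\sum_{v\in X}x_v\,x(N_X(v))\le(k-1)\beta\,x(X)\le(k-1)\big(a+x(Y)+|\eps|\big).
\end{equation}
As $\rho/60>k-1$, inequalities \eqref{eq:XY} and \eqref{eq:X} imply \eqref{eq:upper}.

Suppose that equality holds in \eqref{eq:upper}. Then $Y=\varnothing$ and $\ebar(A,B)=0$. Equality in \eqref{eq:X} shows that each vertex of $B$ has exactly $k-1$ neighbors in $B$, all of weight $\beta$. So all vertices of $B$ have weight $\beta$, and equality in \eqref{eq:sigma} forces $\beta=1$.
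\end{proof}

\begin{lemma}\label{lem:L}
We have $|L|=k-1$ and $0\le\eps=o(1)$.
\end{lemma}

\begin{proof}
Since $-o(1)\le\eps\le k-1$, both parts of Lemma \ref{lem:upper} give $\sigma\le(k-1)a+k^2$. By \eqref{eq:main},
\[
 \eps(2\rho-a)+\delta\le2k^2=o(\rho).
\]
Here $\delta\ge0$, while $\eps\ge-o(1)$ and $\rho/2\le2\rho-a\le2\rho$ by Lemma \ref{lem:rough}. It follows that $\eps=o(1)$ and $\delta=o(\rho)$.

Each $v\in L$ has $d_B(v)\ge t(v)-x(L)\ge\rho/31$, so $\delta\ge\frac\rho{31}\big(|L|-x(L)\big)\ge0$. Hence $|L|=x(L)+o(1)=k-1+o(1)$. Being an integer, $|L|$ equals $k-1$, and then $\eps=\sum_{v\in L}(1-x_v)\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We keep the notation of Section \ref{sec4}, with $k=2$ and $c_2=0$.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Since $\eps\ge0$, inequality \eqref{eq:main} gives $\sigma\ge a>0$. Thus $a>\rho/3$ by Lemma \ref{lem:upper}(i). Now \eqref{eq:main} and \eqref{eq:upper} read
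\[
 a+\eps(2\rho-a)+\delta\le\sigma\le a+\eps.
\]
As $2\rho-a>1$, we get $\eps=\delta=0$, and equality holds in \eqref{eq:upper}. So $A$ is completely joined to $B$, the graph $G[B]$ is a perfect matching, and $x=1$ on $B$. Since $\delta=0$, also $x=1$ on $A$. Therefore $G$ is $\rho$-regular.

We have $|B|=x(B)=\rho-1$, so $G[A]$ is a perfect matching too. A vertex of $B$ has degree $|A|+1$, so $|A|=\rho-1$. Hence $G$ is the graph of Proposition \ref{prop1}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We keep the notation of Section \ref{sec4}, now with $k\ge3$. Since $2c_k=k(k-1)$ and $\delta\ge0$, inequality \eqref{eq:main} gives
\begin{equation}\label{eq:main3}
 \sigma\ge(k-1)(a-k)+\eps(2\rho-a).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
We follow the two cases of Lemma \ref{lem:upper}.

\medskip
\noindent\textbf{Case 1.} $a\le\rho/3$.

Let $W=V(G)\setminus(U\cup\{u^*\})$. Then $A=\{u^*\}\cup L\cup W$ and $a=k-\eps+x(W)$. By Lemma \ref{lem:upper}(i) and \eqref{eq:main3},
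\[
 0\ge\sigma\ge(k-1)\,x(W)+\eps(2\rho-a-k+1).
\]
Since $\eps\ge0$, this forces $W=\varnothing$ and $\eps=\sigma=0$. Thus $B$ is independent and $x(V(G))=\rho+1$. Moreover, each of the $k$ vertices of $A$ has weight $1$. Its closed neighborhood therefore has weight $\rho+1$, and so is all of $V(G)$. Hence $G\cong K_k\vee|B|K_1$.

\medskip
\noindent\textbf{Case 2.} $a>\rho/3$.

Take $X$ from Lemma \ref{lem:upper}(ii). By \eqref{eq:main3}, we have $2e_x(X)\ge\sigma\ge(k-1)(a-k)$. Let $Z$ consist of the vertices of $X$ that are adjacent to all of $L$. Lemmas \ref{lem:rough} and \ref{lem:L} give
\[
 x(X\setminus Z)\le\sum_{v\in L}\big(\rho-t(v)\big)=\eps\rho+o(\rho)=o(\rho).
\]
Since $G[X]$ has maximum degree at most $k-1$,
\[
 e(Z)\ge e_x(X)-(k-1)\,x(X\setminus Z)\ge(k-1)\big(\rho/6-o(\rho)\big)>2(k-1)^2.
\]
The same degree bound lets us greedily pick $k-1$ disjoint edges $p_1q_1,\dots,p_{k-1}q_{k-1}$ in $G[Z]$.

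Place the vertices $v_1,\dots,v_{k-1}$ of $L$ in cyclic order. After $v_i$, insert the edge $p_iq_i$ if $i\in\{1,2\}$, and the single vertex $p_i$ if $i\ge3$. Since $L$ is completely joined to $Z$, the result is a cycle of length $2(k-1)+2=2k$ in $N(u^*)$. This contradiction rules out Case 2 and finishes the proof.
\end{proof}

\section{Concluding remarks}

The last step explains why $W_5$ is exceptional. Two extra edges are needed to bring the cycle to length $2k$, and for $k=2$ the single vertex of $L$ leaves room for only one. The balanced case then survives and supplies the extremal graph.

The exponent $8$ comes from the error $O(k^2\sqrt\rho)$ in Lemma \ref{lem:rough}, which has to be small compared with $\rho$. We have not tried to optimize it.

\begin{prob}
Find the order of growth of the least $m_0(k)$ such that the conclusion of Theorem \ref{thm2} holds for all $m\ge m_0(k)$.
\end{prob}

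\begin{thebibliography}{99}
\small

\bibitem{BH} R.A. Brualdi, A.J. Hoffman, On the spectral radius of $(0,1)$-matrices, \emph{Linear Algebra Appl.} 65 (1985) 133--146.

\bibitem{CLT} H. Chen, Y. Li, Q. Tang, Supersaturation in Nosal graphs: Triangles and books, arXiv:2607.16746.

\bibitem{CDT} S. Cioab\u{a}, D.N. Desai, M. Tait, The spectral radius of graphs with no odd wheels, \emph{European J. Combin.} 99 (2022) 103420.

\bibitem{DJ} T. Dzido, A. Jastrz\k{e}bski, Tur\'an numbers for odd wheels, \emph{Discrete Math.} 341 (2018) 1150--1154.

\bibitem{FLZ} L. Fang, H. Lin, M. Zhai, Edge-spectral supersaturation for tripartite color-critical graphs, arXiv:2608.04485.

\bibitem{FZZ} L. Fang, M. Zhai, Y. Zhang, The Brualdi--Hoffman--Tur\'an problem for odd wheels: Resolving a conjecture of Yu, Li and Peng, arXiv:2608.16127.

\bibitem{Fur} Z. F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015) 66--71.

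\bibitem{KST} T. K\H{o}v\'ari, V.T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954) 50--57.

\bibitem{LZZ} S. Li, S. Zhao, L. Zou, Spectral extrema of graphs with fixed size: forbidden fan graph, friendship graph or theta graph, arXiv:2409.15918.

\bibitem{LLZ1} Y. Li, H. Liu, S. Zhang, An edge-spectral Erd\H{o}s--Stone--Simonovits theorem and its stability, arXiv:2508.15271.

\bibitem{LLZ2} Y. Li, H. Liu, S. Zhang, Edge-spectral Tur\'an theorems for color-critical graphs with applications, arXiv:2511.15431.

\bibitem{Nik} V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, \emph{Combin. Probab. Comput.} 11 (2002) 179--189.

\bibitem{Nosal} E. Nosal, \emph{Eigenvalues of Graphs}, Master's thesis, University of Calgary, 1970.

\bibitem{YLP} L. Yu, Y. Li, Y. Peng, Spectral extremal graphs for fan graphs, \emph{Discrete Math.} 348 (2025); arXiv:2404.03423.

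\bibitem{YGL} Y. Yu, X. Geng, S. Li, The edge-spectral extremal problem for disjoint odd wheels, arXiv:2612.49724.

\bibitem{Yuan} L.-T. Yuan, Extremal graphs for odd wheels, \emph{J. Graph Theory} 98 (2021) 691--707.

\bibitem{ZLL} M. Zhai, R. Li, Z. Lou, Advances on two spectral conjectures regarding booksize of graphs, arXiv:2601.10163.

\end{thebibliography}

\end{document}
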